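\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The $L^2$ Dolbeault lemma on singular spaces]{The $L^2$ Dolbeault lemma on complex spaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced complex space of pure dimension $n$, with no restriction on its singularities. From resolution data we define an analytic subset $\Sigma\subset\Sing X$. If $c$ is its codimension, the maximal $L^2$-$(0,q)$-$\db$-cohomology of $X$ equals the cohomology of the structure sheaf of a resolution for $q\le c-2$, locally and globally. Locally the two differ in degree $c-1$, and we compute the difference along a dense open part of each largest component of $\Sigma$. As a consequence we characterize the spaces on which square-integrable forms resolve the structure sheaf: they are those with rational singularities and empty $\Sigma$. We also answer, in the negative, Ruppenthal's question on local solvability for $(n,q)$-forms with Dirichlet condition.
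\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a reduced, second countable complex space of pure dimension $n\ge1$. For $U\subset X$ put $U':=U\setminus\Sing X$. We give $X'$ a metric that is locally induced by a smooth Hermitian metric in an embedding. Let $\cC^{p,q}(U)$ be the space of $(p,q)$-forms $u$ on $U'$ such that $u$ and its distributional derivative $\db u$ are square-integrable on $K'$ for each compact $K\subset U$. Let $\cF^{p,q}(U)$ consist of those $u\in\cC^{p,q}(U)$ for which every $\chi u$, $\chi\in C_0^\infty(U)$, is a limit in graph norm of smooth forms with compact support in $U'$. These fine sheaves are the local domains of $\db_{\max}$ and $\db_{\min}$. They do not depend on the metric.

We write $\cH^q_{(2)}$ for the cohomology sheaves of $\cC^{0,\bullet}$. Thus $\cH^q_{(2)}=0$ says that $\db u=f$ is locally solvable in $L^2$ for all closed $L^2$ forms $f$ of bidegree $(0,q)$. For a holomorphic vector bundle $F$ on $X$, let $H^{0,q}_{(2)}(X,F)$ be the cohomology of the global sections of $\cC^{0,\bullet}\otimes F$. When $X$ is compact this is the usual $L^2$-$\db$-cohomology of $X'$. If $\pi:\tilde X\to X$ is a resolution, then $\phi(g):=(\pi^{-1})^*g$ induces maps
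\begin{equation}\label{eq:phi}
\phi_*:R^q\pi_*\cO_{\tilde X}\to\cH^q_{(2)},\qquad
\phi_*:H^q(\tilde X,\pi^*F)\to H^{0,q}_{(2)}(X,F).
\end{equation}

The study of these maps goes back to MacPherson's conjecture on the $L^2$ arithmetic genus \cite{Ma}. With $\db_{\min}$ in place of $\db_{\max}$ they are always bijective, by work of Pardon and Stern \cite{PS} and Ruppenthal \cite{R1,R2}. For $\db_{\max}$ this is false, as Pardon discovered \cite{P}.

For isolated singularities the situation is well understood. Building on \cite{FOV1}, \O vrelid and Vassiliadou \cite{OV} showed that $\phi_*$ is bijective for $1\le q\le n-2$ and injective for $q=n-1$. They and Ruppenthal \cite{R1,R3} described the remaining groups by means of a divisor on $\tilde X$. Grieser and Lesch \cite{GL} proved $\db_{\min}=\db_{\max}$ away from the middle degrees. Du Val points are treated in \cite{ALRSW}, and isolated canonical Gorenstein points in \cite{R4}. For non-isolated singularities there are solvability results for data vanishing to high order along $\Sing X$ \cite{FOV2}. To our knowledge, however, no criterion for local $L^2$ solvability for $(0,q)$-forms has been given in that setting. We give one here.

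Let $\cK$ be the Grauert--Riemenschneider sheaf of square-integrable holomorphic $n$-forms. For each irreducible closed analytic set $Z\subset\Sing X$ choose a resolution $\sigma:M\to X$ with the following properties: it is biholomorphic over $X'$, the set $\sigma^{-1}(\Sing X)$ is a simple normal crossings divisor, and $\cI_Z\cdot\cO_M=\cO(-B)$ for a divisor $B=\sum b_iE_i$. Let $D:=B-|B|=\sum(b_i-1)E_i$. Let $\cT$ be the ideal sheaf of the set of points lying on at least three components of $B$. We define coherent sheaves
\[
\cK[Z]:=\sigma_*\big(\cT\cdot\cK_M(-D)\big)\subset\sigma_*\cK_M=\cK,\qquad \cQ_Z:=\cK/\cK[Z].
\]
Since $\cO(-|B|)\subset\cT$, the sheaf $\cQ_Z$ is an $\cO_Z$-module. We call $Z$ \emph{critical} if $\supp\cQ_Z=Z$, and we set
\[
\Sigma:=\bigcup_{Z\ \mathrm{critical}}Z .
\]

\begin{theorem}\label{thm:main}
The set $\Sigma$ is closed and analytic. It is independent of the resolutions chosen, and its germ at $x$ depends only on the germ $(X,x)$. Put $c:=n-\dim\Sigma$, with $c:=\infty$ if $\Sigma=\emptyset$.

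\smallskip\noindent
{\rm a)} We have $\cC^{0,q}=\cF^{0,q}$ for $q\le c-2$, and $\cI_\Sigma\cdot\cC^{0,q}\subset\cF^{0,q}$ for all $q$. Both maps in \eqref{eq:phi} are bijective for $q\le c-2$ and injective for $q=c-1$.

\smallskip\noindent
{\rm b)} Let $Z$ be an irreducible component of $\Sigma$, of codimension $e$. Along a dense open subset of $Z$, the cokernel of $\phi_*:R^{e-1}\pi_*\cO_{\tilde X}\to\cH^{e-1}_{(2)}$ is isomorphic to $\mathcal Hom(\cQ_Z,\Omega_Z^{n-e})$, and this is a vector bundle of positive rank there.
\end{theorem}

So the range in a) is the exact local range for every $X$. The role played by $n$ in \cite{OV} is taken over by the codimension of $\Sigma$, which can be much larger than that of $\Sing X$. This settles the question of where the $L^2$ Dolbeault lemma holds.

\begin{theorem}\label{thm:dolb}
{\rm a)} Let $X$ be normal and $k\ge1$. Then $\cH^q_{(2)}=0$ for $1\le q\le k$ if and only if $R^q\pi_*\cO_{\tilde X}=0$ for $1\le q\le k$ and $c\ge k+2$.

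\smallskip\noindent
{\rm b)} For arbitrary $X$ the following are equivalent.
\begin{itemize}
\item[i)] The sequence $0\to\cO_X\to\cC^{0,0}\to\cC^{0,1}\to\cdots\to\cC^{0,n}\to0$ is exact.
\item[ii)] $X$ has rational singularities and $\Sigma=\emptyset$.
\item[iii)] $X$ has rational singularities, and each irreducible closed analytic set $Z\subset\Sing X$ contains a dense set of points $x$ at which every $\psi\in\cK_x$ satisfies, on some neighborhood $U$ of $x$,
\begin{equation}\label{eq:growth}
\int_{U'\cap\{d_Z<r\}}|\psi|^2\,dV=O\big(r^2\log(1/r)\big),\qquad r\to0 .
\end{equation}
Here $d_Z$ is the distance to $Z$ in a local embedding.
\end{itemize}
\end{theorem}

The conditions can be checked in practice. They hold for generic determinantal varieties. They hold for a threefold with compound Du Val singularities precisely when it has no singular curve of transversal type $D$ or $E$. On the global side we obtain:

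\begin{corollary}\label{cor:global}
{\rm a)} Let $X$ be projective. The map $\phi_*:H^q(\tilde X,\pi^*F)\to H^{0,q}_{(2)}(X,F)$ is bijective for all $q$ and all line bundles $F$ if and only if $\Sigma=\emptyset$.

\smallskip\noindent
{\rm b)} Let $\Sigma$ be finite, the dimension of $\Sing X$ being arbitrary. Then $\phi_*$ is bijective for $q\le n-2$, and there is an exact sequence
\[
0\to H^{n-1}(\tilde X,\cO)\to H^{0,n-1}_{(2)}(X)\to\bigoplus_{x\in\Sigma}\cQ_{\{x\}}^{\,*}\to H^n(\tilde X,\cO)\to H^{0,n}_{(2)}(X)\to0 .
\]
\end{corollary}

The usual difficulty at non-isolated singularities is to control the pull-back of the metric to a resolution. We avoid it by means of the following substitute for Friedrichs' lemma. A form on $X$ is called smooth if it is locally the restriction of a smooth ambient form.

\begin{theorem}\label{thm:dens}
Let $U\subset X$ be open. Every compactly supported $u\in\cC^{n,q}(U)$ is a limit in graph norm of finite sums of forms $\psi\wedge\alpha$. Here $\alpha$ is a smooth $(0,q)$-form with compact support in an open set $V\subset U$, and $\psi\in\cK(V)$.
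\end{theorem}

By duality, Theorem \ref{thm:dens} reduces the comparison of $\db_{\max}$ and $\db_{\min}$, in all degrees at once, to a question about holomorphic $n$-forms. Those satisfying \eqref{eq:growth} can be cut off near $Z$. The others are detected by explicit closed $L^2$ forms, through a pairing that generalizes the one in \cite[Section 4.3]{OV}. For an isolated singular point $Z$ and a divisor $B$ without triple points, $\cK[Z]$ is Ruppenthal's Dirichlet canonical sheaf \cite[Theorem 1.10]{R1}. His formula is the model for our definition.

When $\dim\Sigma>0$ we do not compute the global groups in degrees $q\ge c-1$. For isolated singularities, the computation in \cite{R1} rests on the exactness of $\cF^{n,\bullet}$ in positive degrees. Exactness at arbitrary singularities is stated as an open problem in \cite[Section 2.2]{R2} and in \cite{R3}. It turns out to fail.

\begin{theorem}\label{thm:nonexact}
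If $\Sigma$ is finite, then $\cF^{n,\bullet}$ is exact in positive degrees. There is a normal hypersurface $X\subset\C^4$ with $\dim\Sigma=1$ for which $\cF^{3,\bullet}$ is not exact in degree $1$.
\end{theorem}

Section 2 contains preliminary material. Theorem \ref{thm:dens} is proved in section 3 and Theorem \ref{thm:main} in section 4. In section 5 we deduce Theorem \ref{thm:dolb} and Corollary \ref{cor:global}. Section 6 is devoted to Theorem \ref{thm:nonexact}, and section 7 to examples.

\section{Preliminaries}

In local arguments we take $X$ to be closed in an open set $G\subset\C^N$, with the Euclidean metric. The sheaves $\cC$ and $\cF$ are stable under $\db$, under multiplication by Lipschitz functions, and under wedge product with smooth forms. They coincide on $X'$.

\subsection{The boundary pairing}
Let $f\in\cC^{0,q}(U)$ and $u\in\cC^{n,n-q-1}(U)$, one of them with compact support. We put
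\[
\langle f,u\rangle:=\int_{U'}\db f\wedge u+(-1)^q\int_{U'}f\wedge\db u .
\]

\begin{lemma}\label{lem:dual}
The pairing vanishes if $f$ or $u$ is a section of $\cF$. Conversely, if $\langle f,u\rangle=0$ for all compactly supported $u$, then $f\in\cF^{0,q}(U)$. The same holds with $f$ and $u$ interchanged. In particular, $\cC^{0,q}=\cF^{0,q}$ on $U$ if and only if $\cC^{n,n-q-1}=\cF^{n,n-q-1}$ on $U$.
\end{lemma}

\begin{proof}
On the manifold $U'$, the Hilbert space adjoint of $\db_{\min}$ on $(p,q)$-forms is $\db_{\max}$ on $(n-p,n-q-1)$-forms, up to sign and the conjugate Hodge star. Being closed, $\db_{\min}$ is the adjoint of its adjoint. So a form in $\Dom\db_{\max}$ lies in $\Dom\db_{\min}$ exactly when it pairs to zero with all of $\Dom\db_{\max}$. Apply this to $\chi f$ or to $\chi u$ with $\chi\in C^\infty_0(U)$, and note that $\langle\chi f,u\rangle=\langle f,\chi u\rangle$.
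\end{proof}

The same proof applies to forms with values in a line bundle and its dual.

\subsection{Two cut-off lemmas}
The first lemma uses doubly logarithmic cut-off functions, in the spirit of \cite{PS}.

\begin{lemma}\label{lem:cut}
Let $A\subset\Sing X$ be closed, and let $u\in\cC^{p,q}(U)$ be a section of $\cF^{p,q}$ on $U\setminus A$. If $\int_{U'\cap\{d_A<r\}}|u|^2dV=O(r^2\log(1/r))$, then $u\in\cF^{p,q}(U)$.
\end{lemma}

\begin{proof}
Put $L=\log(1/d_A)$. Let $\theta_\nu$ equal $1$ where $L\le\nu$, equal $0$ where $L\ge\nu^2$, and equal $2-\log L/\log\nu$ in between. In the intermediate region $|d\theta_\nu|\lesssim(d_AL\log\nu)^{-1}$. Summing over the shells $j\le L<j+1$ gives
\[
\int|d\theta_\nu|^2|u|^2dV\lesssim\frac1{\log^2\nu}\sum_{j=\nu}^{\nu^2}\frac1j\longrightarrow0 .
\]
For $\chi\in C_0^\infty(U)$ the forms $\theta_\nu\chi u$ have compact support in $U\setminus A$, so they lie in $\Dom\db_{\min}$. They converge to $\chi u$ in graph norm.
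\end{proof}

\begin{lemma}\label{lem:tang}
Let $Y\subset U\cap\Sing X$ be a complex manifold that is closed in $U$, and assume $\cC^{n,j}=\cF^{n,j}$ on $U\setminus Y$. Let $\psi\in\cK(U)$, and let $\alpha$ be a smooth $(0,j)$-form whose pull-back to $Y$ is zero. Then $\psi\wedge\alpha\in\cF^{n,j}(U)$.
\end{lemma}

\begin{proof}
The claim is local. Choose ambient coordinates $(y,w)$ with $Y=\{w=0\}$. Then $\alpha=\sum d\bar w_i\wedge\beta_i+\alpha_0$ with smooth forms $\beta_i,\alpha_0$ and $|\alpha_0|\lesssim|w|$. Let $\theta$ be smooth, zero near $0$, and equal to $1$ for $|w|\ge1$. Put $\theta_\nu=\theta(\nu w)$ and
\[
\alpha_\nu=\sum\db(\theta_\nu\bar w_i)\wedge\beta_i+\theta_\nu\alpha_0 .
\]
The forms $\alpha_\nu$ vanish near $Y$ and agree with $\alpha$ for $|w|>1/\nu$. Both $\alpha_\nu$ and $\db\alpha_\nu$ are bounded uniformly in $\nu$. Thus $\psi\wedge\alpha_\nu$ is a section of $\cF^{n,j}$, and it tends to $\psi\wedge\alpha$ locally in graph norm by dominated convergence.
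\end{proof}

\subsection{Known results}
We use the following theorem, whose global version for projective varieties is due to Pardon and Stern \cite{PS}.

\begin{theorem}[Ruppenthal {\cite[Theorem 1.1, Corollary 1.2]{R2}}]\label{thm:rup}
The map $\phi$ induces isomorphisms $R^q\pi_*\cO_{\tilde X}\cong\cH^q(\cF^{0,\bullet})$ for all $q\ge0$.
\end{theorem}

Thus $\phi$ is an $\cO_X$-linear quasi-isomorphism from the direct image of the Dolbeault complex of $\tilde X$ to $\cF^{0,\bullet}$. Both are complexes of fine sheaves, so for every vector bundle $F$
\begin{equation}\label{eq:min}
H^q(\tilde X,\pi^*F)\cong H^q\big(\Gamma(X,\cF^{0,\bullet}\otimes F)\big).
\end{equation}

We also need local solvability for $(n,q)$-forms \cite[Proposition 2.1]{PS}, with the dependence on the radius made explicit.

\begin{lemma}\label{lem:horm}
Let $\Omega\Subset G$ be a ball of radius $\delta$, and let $q\ge1$. Every closed $L^2$ form $g$ of bidegree $(n,q)$ on $\Omega\cap X'$ equals $\db v$ for some $v$ with $\|v\|\le C\delta\|g\|$. The constant $C$ is absolute.
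\end{lemma}

\begin{proof}
The manifold $\Omega\setminus\Sing X$ has a complete K\"ahler metric \cite[Th\'eor\`eme 1.5]{De}, hence so does its closed submanifold $\Omega\cap X'$. On such a manifold H\"ormander's estimate for $(n,q)$-forms holds for every K\"ahler metric \cite[Th\'eor\`eme 4.1]{De}. Apply it to the Euclidean metric and the weight $|z-a|^2/\delta^2$, where $a$ is the center of $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:dens}}

Let $\Omega$ be as in Lemma \ref{lem:horm}, and let $\Pi$ be the orthogonal projection onto the closed forms in $L^2(\Omega\cap X')$. For an $L^2$ form $g$ of bidegree $(n,q)$ with $q\ge1$, let $Tg$ be the solution of $\db v=\Pi g$ of least norm. Then
\begin{equation}\label{eq:T}
\|Tg\|\le C\delta\|g\|,\qquad\db Tg=\Pi g,\qquad T\db u=u-\Pi u .
\end{equation}
The last identity holds for $u\in\Dom\db_{\max}$ of any bidegree $(n,q)$, $q\ge0$.

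By a partition of unity we may assume $U=X\cap G$. Consider the Hilbert space $\Dom\db_{\max}$ of $(n,q)$-forms on $U'$, with the graph norm. Let $\mathcal D^q$ be the closed subspace spanned by the forms $\psi\wedge\alpha$ of the theorem. Wedge product with a smooth compactly supported $(0,1)$-form maps $\mathcal D^{q-1}$ into $\mathcal D^q$. We show by induction on $q$ that each compactly supported $u\in\cC^{n,q}(U)$ belongs to $\mathcal D^q$.

For small $\delta$ choose finitely many balls $\Omega_i\Subset G$ of radius $\delta$ and functions $\chi_i\in C_0^\infty(\Omega_i)$ with $0\le\chi_i\le1$, $|d\chi_i|\le C/\delta$ and $\sum\chi_i=1$ near $\supp u$. Taking the centers on a cubical lattice, we arrange that the number of balls through any point is bounded in terms of $N$. Let $\Pi_i,T_i$ be the operators belonging to $\Omega_i$, with $T_i:=0$ on $(n,0)$-forms. Put
\[
Hg:=\sum\chi_iT_ig,\qquad u_\delta:=u-\db Hu-H\db u .
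\]
From \eqref{eq:T} we get
\[
u_\delta=\sum\chi_i\Pi_iu\quad(q=0),\qquad u_\delta=-\sum\db\chi_i\wedge T_iu\quad(q\ge1),
\]
and in both cases $\db u_\delta=-\sum\db\chi_i\wedge T_i\db u$.

If $q=0$, then $\Pi_iu\in\cK(\Omega_i\cap X)$, so $u_\delta\in\mathcal D^0$. If $q\ge1$, take $\tilde\chi_i\in C^\infty_0(\Omega_i)$ equal to $1$ on $\supp\chi_i$. By induction $\tilde\chi_iT_iu\in\mathcal D^{q-1}$, so $u_\delta\in\mathcal D^q$.

The factor $\delta$ in \eqref{eq:T} cancels the factor $1/\delta$ coming from $\db\chi_i$. By the bounded overlap, the graph norm of $u_\delta$ is therefore bounded independently of $\delta$. Moreover $\|Hu\|+\|H\db u\|=O(\delta)$, so $u_\delta\to u$ as distributions on $U'$. It follows that $u_\delta\to u$ weakly in $\Dom\db_{\max}$. A closed subspace is weakly closed, hence $u\in\mathcal D^q$. \qed

\medskip
Let $\Sigma^*\subset\Sing X$ be the complement of the largest open set on which $\cC^{n,\bullet}=\cF^{n,\bullet}$. By Lemma \ref{lem:dual}, this is also the largest open set on which $\cC^{0,\bullet}=\cF^{0,\bullet}$. As $\cK$ is coherent, Theorem \ref{thm:dens} gives
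\begin{equation}\label{eq:crit}
x\notin\Sigma^*\iff\cK_x\subset\cF^{n,0}_x .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

In 4.1 and 4.2 we fix an irreducible set $Z\subset\Sing X$ of dimension $d$ and codimension $e=n-d$. We use the notation $\sigma,M,B,D,\cT$ of the introduction.

\subsection{Growth of the sections of $\cK[Z]$}

\begin{lemma}\label{lem:growth}
If $x\in\Reg Z$, then every $\psi\in\cK[Z]_x$ satisfies \eqref{eq:growth}.
\end{lemma}

\begin{proof}
The measure $|\psi|^2dV$ is a constant multiple of $\psi\wedge\bar\psi$, and $\sigma$ is proper. So it suffices to estimate near a point of $\sigma^{-1}(x)$. Take coordinates $(t_1,\dots,t_l,v)$ on a unit polydisc there, with $B$ the divisor of $t^b$ and all $b_i\ge1$. Then $d_Z\circ\sigma\asymp|t^b|$.

The ideal $\cT$ is generated by the monomials $\prod_{i\notin J}t_i$ with $|J|\le2$. Hence $\sigma^*\psi$ is a combination, with bounded coefficients, of the forms
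\[
t^b\prod_{i\notin J}t_i\ \frac{dt}{t}\wedge dv,\qquad\text{where }\frac{dt}{t}:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_l}{t_l}.
\]
Put $s_i=-\log|t_i|$. The mass of such a form on the shell $j\le b\cdot s<j+1$ is at most a constant times
\[
e^{-2j}\int_{s\ge0,\ j\le b\cdot s<j+1}\ \prod_{i\notin J}e^{-2s_i}\,ds\le(j+1)e^{-2j}.
\]
Indeed, when the other variables are fixed, $(s_i)_{i\in J}$ ranges over a set of measure at most $j+1$. Summation over $j\ge\log(1/r)-O(1)$ gives \eqref{eq:growth}.
\end{proof}

\subsection{Construction of closed $L^2$ forms}

\begin{proposition}\label{prop:constr}
Let $U$ be an open set meeting $Z$, and let $\psi\in\cK(U)$ have nonzero germ in $\cQ_Z$ at each point of $Z\cap U$. Then there are a point $x\in U\cap\Reg Z$ and a closed $L^2$ form $f$ of bidegree $(0,e-1)$ near $x$ with the following property. In every neighborhood of $x$ there is a compactly supported smooth $(0,d)$-form $\alpha$ such that $\langle f,\psi\wedge\alpha\rangle\ne0$.
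\end{proposition}

\begin{proof}
\emph{Step 1: choice of a chart.} Consider the components of $B$ and the components of their triple intersections. The images of those which do not map onto $Z$ form a nowhere dense analytic subset of $Z$. Choose a point of $Z\cap U$ outside this subset. Over it there is a point $p_0$ at which $\sigma^*\psi\notin\cT\cdot\cK_M(-D)$. After renumbering, one of two cases occurs near $p_0$.

\emph{Case I.} The form $\sigma^*\psi$ vanishes along $W:=E_1$ to order $a_1-1$, where $a_1<b_1$. We put $m=1$.

\emph{Case II.} The form $\sigma^*\psi$ is a section of $\cK_M(-D)$, and as such it does not vanish identically on a component $W$ of $E_1\cap E_2\cap E_3$. We put $m=3$ and $a_i=b_i$.

In both cases $\sigma(W)=Z$. Let $p\in W$ be a general point near $p_0$. Then $p$ lies on no further component of $\sigma^{-1}(\Sing X)$, the point $x:=\sigma(p)$ lies in $U\cap\Reg Z$, and $W\to Z$ is a submersion at $p$. Choose ambient coordinates $(y,w)$ centered at $x$ with $Z=\{w=0\}$. The $d$ functions $y\circ\sigma$ can be completed to coordinates $(y,t_1,\dots,t_m,v_1,\dots,v_{e-m})$ centered at $p$, with $E_i=\{t_i=0\}$. After scaling, these are defined near the closure of the unit polydisc $P$, and on $P$
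\begin{equation}\label{eq:chart}
\sigma^*\psi=h\,t^a\,\frac{dt}{t}\wedge dv\wedge dy,\quad h(0)\neq0,\qquad w\circ\sigma=t^b g,\quad|g|\asymp1 .
\end{equation}
Here $h$ and the vector $g$ are holomorphic.

\smallskip
\emph{Step 2: definition of $f$.} Let $\kappa\in C^\infty(\mathbb R)$ be $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $s_i=-\log|t_i|$, and $\kappa_i=\kappa(s_i/s_m)$ for $i<m$. Let $\beta$ be the product of $d\bar v_1\wedge\dots\wedge d\bar v_{e-m}$ with a nonnegative radial bump function in $v$ of small support. If $e=m$, let $\beta=1$. On $P\setminus|B|$ define
\[
f:=t^{-a}\,\db\kappa_1\wedge\dots\wedge\db\kappa_{m-1}\wedge\beta .
\]
This $(0,e-1)$-form is closed. It is supported in
\[
S:=\{v\in\supp\beta,\ \ s_m\le s_i\le2s_m\text{ for all }i\}.
\]
On $S$ we have $|t_m|^{2\sum b_i}\lesssim|w|\lesssim|t_m|$. Let $U_0=X\cap\{|y|<1/2,\ |w|<r_0\}$. If $r_0$ is small, then all $|t_i|<1/2$ on $S\cap\sigma^{-1}(U_0)$, so this set is relatively compact in $P$. Therefore $f$ extends by zero to a smooth closed form on $\sigma^{-1}(U_0')\cong U_0'$.

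\smallskip
\emph{Step 3: $f$ is square-integrable.} Let $\varepsilon_1,\dots,\varepsilon_n$ be the coframe consisting of the $dy_j$, $dt_i/t_i$ and $dv_k$, and let $\xi_1,\dots,\xi_n$ be the dual frame. Put $\varepsilon=\varepsilon_1\wedge\dots\wedge\varepsilon_n$. Up to sign, $\varepsilon_I$ is the contraction of $\varepsilon$ with $\xi_{I^c}$. Hence, in the metric of $X'$,
\[
|\bar\varepsilon_I|^2\,dV=\mathrm{const}\cdot|\xi_{I^c}|^2\,|\varepsilon\wedge\bar\varepsilon| .
\]
By \eqref{eq:chart}, the $y$-components of $\sigma_*\xi_k$ are $O(1)$ and its $w$-components are $O(|t^b|)$. If $|I|=e-1$, then $\xi_{I^c}$ is a product of $d+1$ vectors, while there are only $d$ variables $y$. Thus $|\xi_{I^c}|\lesssim|t^b|$.

On $S$ the coefficients of $\db\kappa_i$ in the frame $\bar\varepsilon_k$ are $O(1/s_m)$. We conclude that
\[
\int_{U_0'}|f|^2dV\lesssim\int_{s_m\ge\log2,\ s_m\le s_i\le2s_m}e^{-2(b-a)\cdot s}\,s_m^{-2(m-1)}\,ds .
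\]
In Case I this is finite because $b_1>a_1$. In Case II it equals $\int_{\log2}^\infty s^{-4}s^2\,ds<\infty$.

\smallskip
\emph{Step 4: the pairing.} Let $\gamma$ be the product of $d\bar y_1\wedge\dots\wedge d\bar y_d$ with a nonnegative radial bump function in $y$, and let $\gamma=1$ if $d=0$. Let $\chi(w)$ be a cut-off function equal to $1$ near $0$. Both supports may be taken arbitrarily small. With $\alpha=\chi\gamma$ we have
\[
\langle f,\psi\wedge\alpha\rangle=\pm\int_Pf\wedge\sigma^*\psi\wedge\db\chi\wedge\gamma .
\]
Let $\chi_0$ be a cut-off function of $|t_m|$ that equals $1$ near $0$. The form $(\chi-\chi_0)f\wedge\sigma^*\psi\wedge\gamma$ has compact support in $P\setminus|B|$. By Stokes' theorem we may therefore replace $\chi$ by $\chi_0$.

The integrand is then $h$ times a form invariant under rotation of all the coordinates, so we may replace $h$ by $h(0)$. What remains is the product of $\pm h(0)$, the nonzero numbers $\int dv\wedge\beta$ and $\int dy\wedge\gamma$, and
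\[
\int\frac{dt}{t}\wedge d\kappa_1\wedge\dots\wedge d\kappa_{m-1}\wedge d\chi_0=\pm(2\pi i)^m .
\]
The last integral is evaluated in the coordinates $\arg t_i$, $s_i/s_m$ $(i<m)$ and $s_m$.
\end{proof}

\subsection{Identification of $\Sigma$ and proof of part a)}

\begin{proposition}\label{prop:sigma}
We have $\Sigma=\Sigma^*$. This set is analytic, and its irreducible components are critical.
\end{proposition}

\begin{proof}
Let $Z$ be critical. On a dense open subset of $Z$ the sheaf $\cQ_Z$ is locally free of positive rank. So Proposition \ref{prop:constr} applies inside any open set meeting $Z$. By Lemma \ref{lem:dual}, the point $x$ it provides lies in $\Sigma^*$. Since $\Sigma^*$ is closed, $Z\subset\Sigma^*$. Thus $\Sigma\subset\Sigma^*$.

Let $A$ be the smallest closed analytic set containing $\Sigma^*$, and let $Z$ be an irreducible component of $A$. Suppose that $Z$ is not critical. Let $A_1$ be the union of $\Sing Z$, $\supp\cQ_Z$ and the other components of $A$. It is a closed analytic set strictly contained in $A$. Take $x\in Z\setminus A_1$ and $\psi\in\cK_x$. Near $x$, the form $\psi$ is a section of $\cF^{n,0}$ outside $Z$, and it satisfies \eqref{eq:growth} by Lemma \ref{lem:growth}. Lemma \ref{lem:cut} gives $\psi\in\cF^{n,0}_x$, and \eqref{eq:crit} gives $x\notin\Sigma^*$. Hence $\Sigma^*\subset A_1$, which contradicts the choice of $A$.

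So all components of $A$ are critical, and $A\subset\Sigma\subset\Sigma^*\subset A$.
\end{proof}

The definition of $\Sigma^*$ is local and involves no resolution, so the first assertions of Theorem \ref{thm:main} follow. A section of $\cI_\Sigma$ is locally $O(d_\Sigma)$. Lemma \ref{lem:cut} therefore gives $\cI_\Sigma\cdot\cC^{0,q}\subset\cF^{0,q}$. If $\Sigma=\emptyset$, then $\cC^{0,\bullet}=\cF^{0,\bullet}$, and part a) follows from Theorem \ref{thm:rup} and \eqref{eq:min}.

Suppose $\Sigma\neq\emptyset$, and let $j>\dim\Sigma$. Put $A_0=\Sigma$ and $A_{l+1}=\Sing A_l$. Assume that $\cC^{n,j}=\cF^{n,j}$ outside $A_l$, which is true for $l=0$. Every smooth $(0,j)$-form pulls back to zero on the manifold $A_l\setminus A_{l+1}$. By Lemma \ref{lem:tang} and Theorem \ref{thm:dens}, $\cC^{n,j}=\cF^{n,j}$ outside $A_{l+1}$. After finitely many steps we obtain $\cC^{n,j}=\cF^{n,j}$ on $X$.

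By Lemma \ref{lem:dual}, $\cC^{0,q}=\cF^{0,q}$ whenever $n-q-1>\dim\Sigma$, that is, for $q\le c-2$. The two complexes thus have the same closed forms in degrees $q\le c-2$ and the same exact forms in degrees $q\le c-1$. This holds for germs and for global $F$-valued sections. Theorem \ref{thm:rup} and \eqref{eq:min} complete the proof of a).

\subsection{Residues and proof of part b)}\label{sec:res}
Let $Z$ be a component of $\Sigma$ of dimension $d=n-e$. We work near the dense open set $Z^\circ\subset Z$ where $\Sigma$ is smooth and $\cQ_Z$ is locally free. The rank of $\cQ_Z$ is positive by Proposition \ref{prop:sigma}.

Let $f$ be a closed local section of $\cC^{0,e-1}$, and $\psi$ a local section of $\cK$. Given a test form $\gamma$ of bidegree $(0,d)$ on $Z^\circ$, choose a smooth compactly supported $(0,d)$-form $\alpha$ that pulls back to $\gamma$. Set
\[
\mathrm{res}(f,\psi)(\gamma):=\langle f,\psi\wedge\alpha\rangle .
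\]
By Lemmas \ref{lem:tang} and \ref{lem:dual} this does not depend on $\alpha$. It defines a $(d,0)$-current on $Z^\circ$, which is $\cO_X$-bilinear in $(f,\psi)$. If $\gamma=\db\gamma'$ for a test form $\gamma'$, we can take $\alpha=\db\alpha'$. Then both entries of the pairing are closed, and it vanishes. So $\mathrm{res}(f,\psi)$ is a holomorphic $d$-form.

The residue vanishes in each of the following cases.
\begin{itemize}
\item $\psi\in\cK[Z]$. Then $\psi\in\cF^{n,0}$ by Lemmas \ref{lem:growth} and \ref{lem:cut}.
\item $f\in\cF^{0,e-1}$. This is Lemma \ref{lem:dual}.
\item $f=\db g$ with $g\in\cC^{0,e-2}$. Then $\langle f,\psi\wedge\alpha\rangle=\pm\langle g,\psi\wedge\db\alpha\rangle$, and $\psi\wedge\db\alpha\in\cF^{n,d+1}$ by Lemma \ref{lem:tang}.
\end{itemize}
In view of Theorem \ref{thm:rup}, we obtain a homomorphism along $Z^\circ$
\[
\mathrm{res}:\ \cH^{e-1}_{(2)}\big/\phi_*\big(R^{e-1}\pi_*\cO_{\tilde X}\big)\longrightarrow\mathcal Hom(\cQ_Z,\Omega_Z^d).
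\]

It is injective. Indeed, if $\mathrm{res}(f,\cdot)=0$ near a point, then by Theorem \ref{thm:dens} we have $\langle f,u\rangle=0$ for all $u\in\cC^{n,d}$ supported near that point. So $f\in\cF^{0,e-1}$ by Lemma \ref{lem:dual}, and the class of $f$ lies in the image of $\phi_*$.

It remains to show that every nonempty open set $V\subset Z^\circ$ contains a nonempty open set on which $\mathrm{res}$ is surjective. Choose closed forms $f_1,\dots,f_\rho$, defined near some point of $V$, whose residues are linearly independent at that point. Let $\rho\ge0$ be as large as possible. Suppose that $\rho$ is less than the rank of $\cQ_Z$. On a smaller open subset of $V$, where the residues remain independent, $\cQ_Z$ then has a nowhere vanishing section annihilated by all of them. Lift it to a section $\psi$ of $\cK$. Proposition \ref{prop:constr} gives a closed form $f$ with $\mathrm{res}(f,\psi)\ne0$ at some point of this subset. At that point the residues of $f_1,\dots,f_\rho,f$ are independent, a contradiction. So $\rho$ equals the rank, and b) is proved. \qed

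\section{Proofs of Theorem \ref{thm:dolb} and Corollary \ref{cor:global}}

\subsection{Proof of Theorem \ref{thm:dolb}}
a) As $X$ is normal, $c\ge2$. If $c\le k+1$, then $\cH^{c-1}_{(2)}\ne0$ by Theorem \ref{thm:main} b), and $1\le c-1\le k$. If $c\ge k+2$, then $\cH^q_{(2)}\cong R^q\pi_*\cO_{\tilde X}$ for $q\le k$ by Theorem \ref{thm:main} a). This proves a).

b) Assume i). Weakly holomorphic functions are closed sections of $\cC^{0,0}$, so $X$ is normal. Part a) with $k=n$ then gives ii). Conversely, ii) implies i) by Theorem \ref{thm:main} a).

If $\Sigma=\emptyset$, then $\cK=\cK[Z]$ along a dense open subset of each $Z$. So ii) implies iii) by Lemma \ref{lem:growth}. Finally, assume iii) and suppose that $\Sigma$ has a component $Z$. Choose $x\in Z$ as in iii), lying on no other component of $\Sigma$. By Lemma \ref{lem:cut} and \eqref{eq:crit}, $x\notin\Sigma^*=\Sigma$, which is absurd. \qed

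\subsection{Proof of Corollary \ref{cor:global}}\label{sec:cor}
a) Sufficiency is part of Theorem \ref{thm:main}. Suppose $\Sigma\ne\emptyset$, and choose a line bundle $L$ such that $\cK\otimes L$ is globally generated. By \eqref{eq:crit}, some global section $\psi$ of $\cK\otimes L$ is not a section of $\cF^{n,0}\otimes L$. By Lemma \ref{lem:dual} there is a global section $f$ of $\cC^{0,n-1}\otimes L^{-1}$ with $\int\db f\wedge\psi\ne0$. The same integral vanishes for all sections of $\cF^{0,n-1}\otimes L^{-1}$.

Now $\cF^{0,n}=\cC^{0,n}$. So $\db f$ defines, through \eqref{eq:min}, a nonzero class in $H^n(\tilde X,\pi^*L^{-1})$. This class lies in the kernel of $\phi_*$.

b) By Theorem \ref{thm:main} a), the complex $\cC^{0,\bullet}/\cF^{0,\bullet}$ is concentrated in degree $n-1$ and supported on $\Sigma$. Let $x\in\Sigma$, and let $\chi$ denote a cut-off function with small support, equal to $1$ near $x$. We claim that $f\mapsto(\psi\mapsto\langle f,\chi\psi\rangle)$ gives an isomorphism
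\begin{equation}\label{eq:stalk}
(\cC^{0,n-1}/\cF^{0,n-1})_x\cong\cQ_{\{x\}}^{\,*}.
\end{equation}
The map is well defined and injective by the arguments of \ref{sec:res}, which for $d=0$ do not require $f$ to be closed. It is surjective by \ref{sec:res}, already on closed forms. The long exact cohomology sequence of $\cF^{0,\bullet}\subset\cC^{0,\bullet}$, together with \eqref{eq:min}, is the asserted sequence. \qed

\section{Proof of Theorem \ref{thm:nonexact}}

\subsection{The case of finite $\Sigma$}
By Lemma \ref{lem:horm} the complex $\cC^{n,\bullet}$ is exact in positive degrees, and by 4.3 it agrees with $\cF^{n,\bullet}$ in positive degrees. So we need only show that $\cC^{n,0}_x=\cF^{n,0}_x+\cK_x$ for $x\in\Sigma$. Let $u\in\cC^{n,0}_x$. By \eqref{eq:stalk} there is $\psi\in\cK_x$ such that $\langle f,\chi u\rangle=\langle f,\chi\psi\rangle$ for all $f\in\cC^{0,n-1}_x$. Then $u-\psi\in\cF_x^{n,0}$ by Lemma \ref{lem:dual}.

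\subsection{The counterexample}
Let $f_1,f_2,f_3$ be general homogeneous polynomials on $\C^4$, of degrees $6,4,4$. They meet transversally in a set $\Gamma\subset\mathbb P^3$ of $96$ points. Let
\[
X=\{f_1^2+f_2^3+f_3^3=0\}\subset\C^4 .
\]
By Bertini's theorem, $\Sing X$ is the union $\Lambda$ of the $96$ corresponding lines. In particular $X$ is normal.

Let $\omega$ be the Poincar\'e residue form of $X$. It has no zeros on $X'$ and is homogeneous of degree $4-12=-8$. Along $\Lambda\setminus\{0\}$ the space $X$ is locally the product of a disc and a $D_4$ singularity. The minimal resolution of $D_4$ is crepant, and its fundamental cycle has a coefficient $2$. Hence $\omega$ generates $\cK$ outside $0$, and $\Sigma=\Lambda$.

The Koszul complex of $f_1,f_2,f_3$ gives
\[
H^1(\mathbb P^3,\cI_\Gamma(10))\cong H^3(\mathbb P^3,\cO(-4))\ne0 .
\]
So there is a function on $\Lambda$, homogeneous of degree $10$, which is not the restriction of a polynomial. Extend it to a smooth function $g$ on $\C^4\setminus\{0\}$ that is holomorphic near $\Lambda\setminus\{0\}$ and satisfies $g(\lambda z)=\lambda^{10}g(z)$ for $\lambda\in\C^*$. Put $u=g\,\omega$. This form is homogeneous of degree $2$, so scaling gives
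\[
\int_{X'\cap\{|z|<r\}}|u|^2dV=O(r^4),\qquad\int_{X'\cap\{|z|<r\}}|\db u|^2dV=O(r^2).
\]
The closed form $\db u$ vanishes near $\Lambda\setminus\{0\}$. By Lemma \ref{lem:cut} with $A=\{0\}$, it is a section of $\cF^{3,1}$.

Suppose that $\db u=\db v$ near $0$, with $v\in\cF^{3,0}$. By normality, $u-v=h\,\omega$ for a function $h$ holomorphic near $0\in\C^4$. Near $\Lambda\setminus\{0\}$ we then have $(g-h)\omega\in\cF^{3,0}$, with $g-h$ holomorphic. If $g-h$ were nonzero at a point $x\in\Lambda\setminus\{0\}$, we would get $\cK_x\subset\cF_x^{3,0}$. This is impossible by \eqref{eq:crit}, since $x\in\Sigma$. Hence $g=h$ on $\Lambda$ near $0$. The part of degree $10$ in the Taylor series of $h$ is then a polynomial that agrees with $g$ on $\Lambda$. This contradicts the choice of $g$. \qed

\section{Examples}

\noindent\emph{Example 1: Canonical Gorenstein singularities.} Here $\cK$ is invertible. Let $k_i$ be the discrepancy of $E_i$. By definition, $Z$ is critical if and only if one of the following holds:
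\begin{itemize}
\item some $E_i$ mapping onto $Z$ has $k_i+1<b_i$;
\item three divisors with $k_i+1=b_i$ meet in a set mapping onto $Z$.
\end{itemize}
So $Z$ is critical if the log canonical threshold of $\cI_Z$ at a general point of $Z$ is less than $1$, and it is not critical if this threshold exceeds $1$. Canonical singularities are rational. Hence $\cH^{e-1}_{(2)}$ is a line bundle along a dense open subset of each component of $\Sigma$ of codimension $e$.

For a Du Val point, take the minimal resolution. Then $k_i=0$ and $B$ is the fundamental cycle. The point is critical exactly for the types $D$ and $E$, in agreement with \cite{P,ALRSW,R4}.

\medskip
\noindent\emph{Example 2: Compound Du Val threefolds.} Let $X$ be an algebraic threefold with compound Du Val singularities. Each singular point $x$ lies on a Du Val hyperplane section $H$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X,H)$ is purely log terminal near $x$. Thus $k_i+1>\mathrm{ord}_{E_i}H\ge b_i$ for all $E_i$ over $x$, and no point is critical.

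At a general point of a singular curve, $X$ is the product of a disc and a Du Val singularity \cite{Re}. So $\Sigma$ is the union of the curves of transversal type $D$ or $E$. The $L^2$ Dolbeault lemma holds in all degrees if there are no such curves, for instance on all Gorenstein terminal threefolds. Otherwise it fails for $(0,1)$-forms.

\medskip
\noindent\emph{Example 3: Determinantal varieties.} Let $X_k$ be the variety of matrices of a given size and of rank at most $k$. It has rational singularities. The set $\Sigma$ is invariant under row and column operations, so it is empty or equal to some $X_l$ with $l<k$.

Near a matrix of rank $l$, the space $X_k$ is the product of an open subset of $X_l$ and a cone. Expand a section $\psi$ of $\cK$ into parts $\psi_j$ that are homogeneous of degree $j$ along the cone. These are mutually orthogonal on tubes around $X_l$, and square-integrability forces $j\ge1$. The mass of $\psi_j$ in the tube of radius $r$ is proportional to $r^{2j}$. So $\psi$ has mass $O(r^2)$, and $\Sigma\neq X_l$ by Lemma \ref{lem:cut} and \eqref{eq:crit}. Thus $\Sigma=\emptyset$, and $\cC^{0,\bullet}$ is a resolution of $\cO_{X_k}$.

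\medskip
\noindent\emph{Example 4: The role of triple points.} The toric threefold $X=\{xyz=t^4\}$ is canonical and Gorenstein. Outside the origin its singularities are three curves of type $A_3$, so $\Sigma\subset\{0\}$. The sheaf $\cK$ is generated by $t\,\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dt}{t}$.

Take $Z=\{0\}$. For a toric divisor with valuation $\nu$ we have
\[
k+1=\nu(t),\qquad b=\min\{\nu(x),\nu(y),\nu(z),\nu(t)\}.
\]
Thus $k+1\ge b$ always, with equality on the three-dimensional cone $\nu(x),\nu(y),\nu(z)\ge\nu(t)$. On a toric resolution that makes the maximal ideal invertible, three divisors with $k+1=b$ therefore meet. So $\Sigma=\{0\}$, although $\sigma_*\cK_M(-D)=\cK$. On this threefold $\cH^1_{(2)}=0$, while $\cH^2_{(2)}$ is one-dimensional and supported at the origin.

\end{document}
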